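\documentclass{article}

\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{thmtools,thm-restate}
\usepackage{enumitem}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{definition}{Definition}[section]

\newcommand{\sd}{\mathbin{\triangle}}
\newcommand{\tJ}{\widetilde{J}}
\newcommand{\trho}{\widetilde{\rho}}
\newcommand{\tO}{\widetilde{O}}

\title{\Large Fitting Ultrametrics in a Single Pass: A Simple Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the $\ell_0$ Best-Fit Ultrametrics problem we are given positive distances between all pairs of $n$ elements, and we look for an ultrametric that disagrees with as few of them as possible. Carmel, Das, Kipouridis, and Pipis [ICALP 2025] proved that an $O(1)$ approximation can be computed, with high probability and in polynomial time, from a single pass over the distances using $\tO(n)$ space.

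We give a short, self-contained proof of their theorem. Our algorithm partitions the elements separately at every distance threshold and outputs the common refinements of these partitions. Each partition is defined by comparing two kinds of MinHash estimates with fixed constants, and the cost is bounded by a direct count against an arbitrary ultrametric. The algorithm is a $103$-approximation, uses $O(n\log^3 n)$ bits, and runs in $\tO(n^2)$ total time.
\end{abstract}

\section{Introduction}

A hierarchical clustering organizes a set $V$ into nested groups. If we record for each pair of elements the scale at which they first share a group, we obtain an \emph{ultrametric}. Measured dissimilarities $D:\binom{V}{2}\to\mathbb{R}_{>0}$ rarely have this form, and a basic task of numerical taxonomy is to find the ultrametric closest to them. When most measurements are right but a few may be arbitrarily wrong, it is natural to count the entries that have to be changed. This is the $\ell_0$ objective.

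For $n=|V|$ the input has $\binom n2$ entries, while the output is a tree with $O(n)$ nodes. One would therefore like to find the tree without storing the input. Carmel, Das, Kipouridis, and Pipis~\cite{CDKP25} showed that this is possible: their main theorem gives a constant-factor approximation in one pass and $\tO(n)$ space. To our knowledge, theirs is the only previous proof. In this paper we prove the same theorem with a simpler algorithm and a much shorter analysis. The only result we use without proof is Hoeffding's inequality.

\subsection{Other Related Works}

\paragraph{Ultrametrics.}
Cohen-Addad, Fan, Lee, and de Mesmay~\cite{CFLM22} introduced the $\ell_0$ problem under the name Ultrametric Violation Distance and gave a combinatorial $O(1)$ approximation. They also showed that the natural pivoting algorithm loses a factor $\Theta(\log n)$. Charikar and Gao~\cite{CG24} obtained a $5$-approximation by rounding a linear program, and An, Kao, Lee, and Lee~\cite{AKLL25} found a simple deterministic rounding with the same guarantee. Kernels and parameterized algorithms appear in~\cite{FGM26,BLLSSSX26}. For the $\ell_1$ objective, the first constant factor is due to Cohen-Addad, Das, Kipouridis, Parotsidis, and Thorup~\cite{CDKPT21}. All these algorithms have access to the whole matrix.

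\paragraph{Correlation Clustering.}
Inputs with two distinct distances are instances of Correlation Clustering~\cite{BBC04}. Several sublinear algorithms for that problem~\cite{CLMNPT21,AW22} cluster the vertices whose neighborhood resembles those of most of their neighbors; in~\cite{CLMNPT21} such vertices are called \emph{heavy}. Neighborhood similarity is also central to min-max Correlation Clustering. There, Davies, Moseley, and Newman~\cite{DMN23} use the Jaccard distance between neighborhoods, and Heidrich, Irmai, and Andres~\cite{HIA24} use the fact that separating two vertices with many common neighbors is expensive for one of them. We use all three ideas.

\paragraph{Sketches.}
Our sketch is not new. It consists of the least-element lists of Cohen~\cite{Coh97}, also known as all-distances sketches~\cite{Coh14}, and we query it with Broder's MinHash estimator~\cite{Bro97}. We include the short proofs of the properties we need.

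\subsection{Our Contributions}

We study the following problem.

\medskip
\noindent\textbf{Problem:} $\ell_0$ Best-Fit Ultrametrics\smallskip\\
\textbf{Input:} A set $V$ of $n$ elements, and the entries of $D:\binom V2\to\mathbb{R}_{>0}$ as a stream in arbitrary order.\smallskip\\
\textbf{Desired Output:} An ultrametric $T$ on $V$, given as a tree, for which $\|T-D\|_0=|\{uv: T(uv)\neq D(uv)\}|$ is as small as possible.
\medskip

Theorem~1 of~\cite{CDKP25} states that this problem can be $O(1)$-approximated with high probability by a single-pass polynomial-time semi-streaming algorithm. We prove it in the following explicit form.

\begin{restatable}{theorem}{maintheorem}\label{thm:main}
There is a single-pass algorithm that uses $O(n\log^3 n)$ bits of space and $\tO(n^2)$ total time, and with high probability outputs an ultrametric $T$ such that $\|T-D\|_0\le 103\,\|U-D\|_0$ for every ultrametric $U$ on $V$.
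\end{restatable}

For comparison, the algorithm of~\cite{CDKP25} keeps $O(\log n)$ copies of an $O(n\log^4 n)$-bit sketch, and its approximation factor is left unspecified. We have not optimized our constants. We do not revisit the other results of that paper, such as those on tree metrics, the $\ell_\infty$ objective, and lower bounds.

\subsection{Technique Overview}

For each threshold $w$, called a \emph{level}, the pairs at distance at most $w$ form a graph. An ultrametric is a nested family of partitions, one for each of these graphs.

\subsubsection{Where the difficulty of the previous proof lies}

The algorithm of~\cite{CDKP25} is divisive, as is that of~\cite{CFLM22}: it clusters the current set $S$ and recurses on the parts. Its sketch queries involve $S$, and $S$ depends on earlier answers, so a sketch cannot safely be queried again. The algorithm therefore has a second division rule, based on degrees, which makes the recursion depth logarithmic, and it spends a fresh sketch at each depth. Clustering relative to $S$ is analyzed through an auxiliary graph. The sketch represents a neighborhood by a nearby one, which calls for a case analysis on sizes and a separate structure for small neighborhoods. Finally, the optimal tree is transformed three times so that it has well-behaved clusters and uses only a compressed set of distances.

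\subsubsection{Our techniques}

None of those steps is needed here.

\subparagraph*{Clustering Each Level Separately.}
We define a partition of all of $V$ at every level, with no reference to the other levels. Two vertices are at output distance at most $w$ if no partition at level $w$ or above separates them. The quantities we estimate are then fixed by the input, so one union bound covers them all. Levels are also clustered separately in~\cite{CDKPT21}, where a linear program reconciles the results for the $\ell_1$ objective. For $\ell_0$ and our partitions, the common refinement suffices.

\subparagraph*{One Sketch for All Levels.}
A least-element list gives the exact MinHash value of every neighborhood of a vertex, whatever its size. We may thus analyze the algorithm as if it visited every real level. Its answers change only at the $\tO(n)$ stored distances, so no distance is ever rounded.

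\subparagraph*{Heaviness by Averaging.}
Let $J(u,v)$ be the Jaccard distance between the neighborhoods of $u$ and $v$, and let $\rho(v)$ be the average of $J(v,x)$ over the neighbors $x$ of $v$. Summing the triangle inequality over common neighbors gives
\[
J(u,v)\bigl(1-J(u,v)\bigr)\le\rho(u)+\rho(v).
\]
Hence two vertices with small $\rho$ are either close or far, and closeness is already an equivalence relation on such vertices. Its classes are dense and do not break up near-cliques. These are versions of the structural properties identified in~\cite{CFLM22}. As in~\cite{CDKP25}, we measure neighborhoods in the whole graph and prove density by double counting.

\subparagraph*{Direct Charging.}
We compare the output with an unmodified ultrametric $U$. Whenever the two differ on a pair, we find a cluster around the pair in which $U$ makes many errors, either at one of the two endpoints or on average. These two cases mirror the two cleaning steps that~\cite{CFLM22} applies to the optimum. As clusters are nested or disjoint, we can simply count such pairs.

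\section{Preliminaries}

We write $uv$ for the pair $\{u,v\}$, set $D(vv)=0$, and assume $n\ge2$. As in~\cite{CDKP25}, a distance fits in a word of $O(\log n)$ bits. The input and its order are arbitrary but, as usual, independent of the algorithm's coins. \emph{With high probability} means with probability at least $1-n^{-c}$, where $c$ is any constant fixed in advance.

For a real $w\ge0$, let $N_w(v)=\{x\in V: D(vx)\le w\}$ and $d_w(v)=|N_w(v)|$. Then $v\in N_w(v)$, and $x\in N_w(v)$ if and only if $v\in N_w(x)$.

A function $U:\binom V2\to\mathbb{R}_{>0}$, extended by $U(vv)=0$, is an \emph{ultrametric} if $U(uv)\le\max\{U(ux),U(xv)\}$ for all $u,v,x$. Equivalently, ``$U(uv)\le w$'' is an equivalence relation for every $w\ge0$. Its classes are the \emph{clusters of $U$ at level $w$}. Any two clusters of $U$, at any levels, are nested or disjoint. The distinct clusters therefore form a tree with fewer than $2n$ nodes. If a cluster of diameter $w$ is placed at height $w/2$, the distances between leaves are given by $U$.

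The \emph{Jaccard distance} of nonempty sets $X,Y\subseteq V$ is
\[
J(X,Y)=\frac{|X\sd Y|}{|X\cup Y|}=1-\frac{|X\cap Y|}{|X\cup Y|}.
\]
For an ordering $\pi$ of $V$, let $\pi(X)$ be the first element of $X$ in $\pi$.

\begin{fact}[\cite{Bro97}]\label{fact:minhash}
If $\pi$ is uniformly random, then $\pi(X)$ is uniform in $X$ and $\Pr[\pi(X)\neq\pi(Y)]=J(X,Y)$. Consequently, $J$ satisfies the triangle inequality.
\end{fact}

\begin{proof}
Uniformity holds by symmetry. We have $\pi(X)=\pi(Y)$ exactly when $\pi(X\cup Y)\in X\cap Y$, which gives the formula. Finally, $\pi(X)\ne\pi(Z)$ implies $\pi(X)\ne\pi(Y)$ or $\pi(Y)\ne\pi(Z)$.
\end{proof}

Hoeffding's inequality~\cite{Hoe63} states that the average of $k$ independent $\{0,1\}$-valued random variables differs from its expectation by more than $\eta$ with probability at most $2e^{-2\eta^2k}$.

\section{\texorpdfstring{$\ell_0$}{l-0} Ultrametrics}

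This section contains the whole proof of the theorem.

\maintheorem*

Section~\ref{sec:sketch} describes what is stored during the pass. Section~\ref{sec:structural} turns the stored data into a partition for each level. Section~\ref{sec:algorithm} combines the partitions into a tree and bounds its cost.

\subsection{Construction of Sketches}\label{sec:sketch}

The algorithm needs only estimates of the two quantities
\[
J_w(u,v)=J\bigl(N_w(u),N_w(v)\bigr)
\qquad\text{and}\qquad
\rho_w(v)=\frac1{d_w(v)}\sum_{x\in N_w(v)}J_w(v,x).
\]
Both are probabilities. By Fact~\ref{fact:minhash}, if $\pi$ and $\sigma$ are independent uniformly random orderings, then
\begin{align}
J_w(u,v)&=\Pr\bigl[\pi(N_w(u))\neq\pi(N_w(v))\bigr],\label{eq:J}\\
\rho_w(v)&=\Pr\bigl[\pi(N_w(v))\neq\pi(N_w(x))\bigr],\quad\text{where }x=\sigma(N_w(v)).\label{eq:rho}
\end{align}

\begin{lemma}\label{lem:sketch}
In one pass, using $O(n\log^2n)$ words and $\tO(n^2)$ time, we can with high probability build a set $W\ni 0$ of $O(n\log^2 n)$ levels and a data structure with the following properties. Given $w\ge0$ and $u,v\in V$, it returns numbers $\tJ_w(u,v)=\tJ_w(v,u)$ and $\trho_w(v)$ in $O(\log^2n)$ time, and:
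\begin{enumerate}[label=(\alph*)]
\item $|\tJ_w(u,v)-J_w(u,v)|\le0.005$ and $|\trho_w(v)-\rho_w(v)|\le0.005$ for all $w,u,v$ simultaneously;
\item the answers depend on $w$ only through the largest element of $W$ that is at most $w$.
\end{enumerate}
\end{lemma}

\begin{proof}
Before the pass, draw and store $k=\Theta(\log n)$ independent copies of the pair $(\pi,\sigma)$. We keep one list for each of these $2k$ orderings $\tau$ and each vertex $v$.

\emph{The lists.} Say that $y$ \emph{dominates} $x$ if $y$ precedes $x$ in $\tau$ and $D(vy)\le D(vx)$. Call $x$ \emph{seen} if $x=v$ or the entry $D(vx)$ has arrived. The list holds the seen vertices that no seen vertex dominates, together with their distances from $v$. Domination is a strict partial order, so the list is maintained by one scan: a newly seen vertex is discarded if a member dominates it, and otherwise it is added and the members it dominates are deleted.

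For any $w\ge 0$, no vertex dominates $\tau(N_w(v))$, since such a vertex would be an earlier element of $N_w(v)$. Thus, after the pass, we can read off $\tau(N_w(v))$ as the earliest member of the list whose distance is at most $w$.

\emph{Their length.} Fix a list and a moment of the stream. Let $x_1,\dots,x_m$ be the seen vertices sorted by distance from $v$, with ties broken independently of $\tau$. The vertex $x_j$ can be in the list only if it comes first in $\tau$ among $x_1,\dots,x_j$. The rank of $x_j$ among $x_1,\dots,x_j$ is uniform in $\{1,\dots,j\}$, and these ranks are independent, because the $m!$ rank sequences correspond bijectively to the $m!$ relative orders. So the length $L$ of the list satisfies
\[
\mathbb{E}\bigl[2^L\bigr]\le\prod_{j=1}^m\Bigl(1+\frac1j\Bigr)=m+1\le n+1,
\]
and $\Pr[L>t]\le(n+1)2^{-t}$ by Markov's inequality. There are $2kn$ lists, and each goes through $n$ sets of seen vertices. Hence, for a suitable $t=O(\log n)$, with high probability no list ever has more than $t$ members. We abort if one does. The lists then occupy $O(n\log^2n)$ words, and each entry of the stream is processed in $O(\log^2n)$ time.

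\emph{The estimates.} Let $\tJ_w(u,v)$ and $\trho_w(v)$ be the fractions of the $k$ copies in which the events in~\eqref{eq:J} and~\eqref{eq:rho} occur. Each event is decided by reading at most three lists. Let $W$ consist of $0$ and all distances in the final lists. A query uses $w$ only to compare it with these distances, which gives~(b).

As $w$ varies, the family $(N_w(v))_{v\in V}$ takes at most $\binom n2+1\le n^2$ values, all determined by $D$. Each gives rise to at most $n^2$ estimates. By Hoeffding's inequality, (a) fails with probability at most $2n^4e^{-2(0.005)^2k}$, which is small enough for a suitable $k=\Theta(\log n)$.
\end{proof}

From now on we assume that the conclusion of Lemma~\ref{lem:sketch} holds. The rest of the proof is deterministic.

\subsection{Structural Clustering}\label{sec:structural}

\begin{definition}[heavy, related]
A vertex $v$ is \emph{heavy} at level $w$ if $\trho_w(v)\le0.105$. We write $u\sim_w v$ if $u=v$, or if $u$ and $v$ are both heavy at level $w$ and $\tJ_w(u,v)\le 1/2$.
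\end{definition}

In this subsection the level is fixed, and we omit the subscript $w$. By Lemma~\ref{lem:sketch}(a),
\begin{equation}\label{eq:heavy}
\rho(v)\le\tfrac1{10}\quad\Longrightarrow\quad v\text{ is heavy}\quad\Longrightarrow\quad\rho(v)<\tfrac19 .
\end{equation}

\begin{lemma}[structural properties]\label{lem:structural}
The relation $\sim$ has the following properties.
\begin{enumerate}[label=(\roman*)]
\item It is an equivalence relation.
\item If distinct vertices $u,v$ lie in a class $K$, then $|N(u)\cap N(v)|\ge|K|/3$.
\item Let $C\subseteq V$ satisfy $\sum_{y\in C}|N(y)\sd C|\le|C|^2/30$. Then all vertices $v\in C$ with $|N(v)\sd C|\le|C|/30$ lie in one class.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $u$ and $v$ be heavy. Summing $J(u,v)\le J(u,x)+J(v,x)$ over $x\in N(u)\cap N(v)$ gives
\[
|N(u)\cap N(v)|\cdot J(u,v)\le d(u)\rho(u)+d(v)\rho(v).
\]
Dividing by $|N(u)\cup N(v)|$ and using~\eqref{eq:heavy}, we get
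\[
\bigl(1-J(u,v)\bigr)J(u,v)\le\rho(u)+\rho(v)<\tfrac29 .
\]
So $J(u,v)\notin[\frac13,\frac23]$, and by Lemma~\ref{lem:sketch}(a), for heavy $u$ and $v$,
\begin{equation}\label{eq:gap}
u\sim v\iff J(u,v)<\tfrac13\iff J(u,v)\le\tfrac23 .
\end{equation}
If $u\sim v\sim z$ are distinct, then all three are heavy and $J(u,z)<\frac13+\frac13$, so $u\sim z$. Reflexivity and symmetry hold by definition.

\medskip
(ii) As $|K|\ge2$, all vertices of $K$ are heavy. By~\eqref{eq:gap}, every $z\in K$ has $|N(z)\cap N(v)|\ge\frac23d(v)$. Give each $x\in N(v)$ the weight
\[
a(x)=1-J(v,x)=\frac{|N(v)\cap N(x)|}{|N(v)\cup N(x)|}\le\frac{d(v)}{d(x)} .
\]
For every $z\in K$,
\[
\sum_{x\in N(z)\cap N(v)}a(x)\ \ge\ |N(z)\cap N(v)|-d(v)\rho(v)\ \ge\ \bigl(\tfrac23-\tfrac19\bigr)d(v)=\tfrac59\,d(v).
\]
Sum this over $z\in K$. A vertex $x$ is counted only for $z\in N(x)$, that is, at most $d(x)$ times. Therefore
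\[
\tfrac59\,d(v)\,|K|\le\sum_{x\in N(v)}d(x)\,a(x)\le d(v)^2 .
\]
Hence $d(v)\ge\frac59|K|$, and $|N(u)\cap N(v)|\ge\frac23\cdot\frac59|K|\ge|K|/3$.

\medskip
(iii) Note that $J(N(y),C)\le|N(y)\sd C|/|C|$ for every $y\in C$. Let $v\in C$ have $|N(v)\sd C|\le|C|/30$. To bound $\rho(v)$, take $\pi$, $\sigma$, and $x=\sigma(N(v))$ as in~\eqref{eq:rho}, and put $y=\sigma(C)$. If $\pi(N(v))\ne\pi(N(x))$, then $x\neq y$, or $\pi(N(v))\ne\pi(C)$, or $\pi(N(y))\ne\pi(C)$. By Fact~\ref{fact:minhash} and a union bound,
\[
\rho(v)\le2J(N(v),C)+\frac1{|C|}\sum_{y\in C}J(N(y),C)\le\frac2{30}+\frac1{30}=\frac1{10}.
\]
So $v$ is heavy by~\eqref{eq:heavy}. Any two such vertices $u,v$ satisfy $J(u,v)\le J(N(u),C)+J(C,N(v))\le\frac1{15}$, and thus $u\sim v$ by~\eqref{eq:gap}.
\end{proof}

\subsection{Main Algorithm}\label{sec:algorithm}

The output distance of a pair is the lowest level from which on it is never separated:
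\begin{equation}\label{eq:T}
T(uv)=\min\bigl\{w\ge0:\ u\sim_{w'}v\text{ for all }w'\ge w\bigr\}.
\end{equation}
Write $W=\{0=w_0<w_1<\dots<w_m\}$. After the pass, Algorithm~\ref{alg:main} builds the tree of $T$ in one sweep over $W$.

\begin{algorithm}[ht]
\caption{Common refinement}\label{alg:main}
\begin{algorithmic}[1]
\State create the root $V$ and set $\mathcal P\gets\{V\}$
\For{$j=m,m-1,\dots,1$}
  \ForAll{$S\in\mathcal P$}
    \State split $S$ into its classes under $\sim_{w_{j-1}}$
    \If{there are at least two parts} give $S$ height $w_j/2$ and make the parts its children
    \EndIf
  \EndFor
  \State $\mathcal P\gets$ the set of all parts obtained
\EndFor
\State give every leaf height $0$
\end{algorithmic}
\end{algorithm}

\begin{lemma}\label{lem:valid}
$T$ is an ultrametric, and Algorithm~\ref{alg:main} computes its tree in $\tO(n^2)$ time using $O(n)$ additional words.
\end{lemma}

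\begin{proof}
By Lemma~\ref{lem:sketch}(b), the relation $\sim_w$ is constant on each interval $[w_{j-1},w_j)$ and on $[w_m,\infty)$. For large $w$ every neighborhood is $V$, so $J_w$ and $\rho_w$ vanish and $\sim_w$ has a single class. Hence the minimum in~\eqref{eq:T} exists and lies in $W$. It is positive for $u\ne v$, because $J_0(u,v)=J(\{u\},\{v\})=1$. The relation ``$T(uv)\le w$'' is the intersection of the equivalence relations $\sim_{w'}$ over $w'\ge w$, so $T$ is an ultrametric.

We have $T(uv)\le w_{j-1}$ if and only if $T(uv)\le w_j$ and $u\sim_{w_{j-1}}v$. By induction, iteration $j$ starts with the clusters of $T$ at level $w_j$ and separates exactly the pairs with $T(uv)=w_j$, as required.

To split $S$, we repeatedly pick a remaining vertex and remove it together with all remaining vertices related to it. If $r$ parts result, this takes at most $r|S|\le|S|+(r-1)n$ tests of the relation. The terms $r-1$ add up to at most $n-1$ over the whole run. So there are at most $nm+n^2=\tO(n^2)$ tests, each making three queries to the sketch. Apart from the sketch, we store only the partition and the tree.
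\end{proof}

The following observation lets us count pairs over all levels at once.

\begin{claim}\label{clm:count}
Let $M$ be an ultrametric and $f:V\to\mathbb{R}_{\ge0}$. At most $\sum_{v}f(v)$ pairs $uv$ are contained in a cluster $C$ of $M$ with $|C|\le\max\{f(u),f(v)\}$.
\end{claim}

\begin{proof}
Charge each such pair to an endpoint $v$ with $|C|\le f(v)$. The clusters containing $v$ are nested. So all pairs charged to $v$ lie inside the largest of them that has size at most $f(v)$, and $v$ is charged at most $f(v)$ times.
\end{proof}

\begin{lemma}\label{lem:cost}
For every ultrametric $U$ we have $\|T-U\|_0\le102\,\|U-D\|_0$.
\end{lemma}

\begin{proof}
Let $b(v)=|\{x: U(vx)\ne D(vx)\}|$ and $B=\sum_vb(v)=2\|U-D\|_0$. If $C$ is the cluster of $U$ at level $w$ that contains $v$, then
\begin{equation}\label{eq:b}
|N_w(v)\sd C|\le b(v),
\end{equation}
because for $x\in N_w(v)\sd C$ exactly one of $D(vx)$ and $U(vx)$ is at most $w$.

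\medskip
\emph{Pairs with $T(uv)<U(uv)$.} Let $w=T(uv)$, and let $C$ be the cluster of $T$ at level $w$ containing $u$ and $v$. It lies inside a class of $\sim_w$, so $|N_w(u)\cap N_w(v)|\ge|C|/3$ by Lemma~\ref{lem:structural}(ii). The clusters of $U$ at level $w$ that contain $u$ and $v$ are disjoint, so each common neighbor lies outside at least one of them. By~\eqref{eq:b}, there are at most $b(u)+b(v)$ common neighbors. Thus $|C|\le6\max\{b(u),b(v)\}$. By Claim~\ref{clm:count} applied to $T$, there are at most $6B$ such pairs.

\medskip
\emph{Pairs with $T(uv)>U(uv)$.} By~\eqref{eq:T}, there is a level $w\ge U(uv)$ with $u\not\sim_wv$. Let $C$ be the cluster of $U$ at level $w$ containing $u$ and $v$. By Lemma~\ref{lem:structural}(iii) and~\eqref{eq:b},
\[
|C|<30\max\{b(u),b(v)\}\qquad\text{or}\qquad|C|^2<30\sum_{y\in C}b(y).
\]
By Claim~\ref{clm:count} applied to $U$, the first alternative accounts for at most $30B$ pairs. For the second, consider the inclusion-maximal clusters among those clusters of $U$ that satisfy it. They contain all the remaining pairs. They are also disjoint, so the number of pairs inside them is at most $\sum_C|C|^2/2\le15B$.

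\medskip
Altogether, $\|T-U\|_0\le(6+30+15)B=102\,\|U-D\|_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Build the sketch of Lemma~\ref{lem:sketch} during the pass, and then run Algorithm~\ref{alg:main}. By Lemmas~\ref{lem:sketch} and~\ref{lem:valid}, this takes $\tO(n^2)$ time and $O(n\log^2n)$ words, that is, $O(n\log^3n)$ bits. These bounds do not rely on the estimates being accurate. With high probability the conclusion of Lemma~\ref{lem:sketch} holds. In that case the output is the ultrametric $T$, and by Lemma~\ref{lem:cost} every ultrametric $U$ satisfies
\[
\|T-D\|_0\le\|T-U\|_0+\|U-D\|_0\le103\,\|U-D\|_0 .\qedhere
\]
\end{proof}

\begin{thebibliography}{CLM{\etalchar{+}}21}
\providecommand{\etalchar}[1]{$^{#1}$}

\bibitem[AKLL25]{AKLL25}
H.-C. An, M.-J. Kao, C. Lee, and M.-T. Lee.
Handling LP-rounding for hierarchical clustering and fitting distances by ultrametrics.
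In \emph{FOCS}, 2025. arXiv:2504.06700.

\bibitem[AW22]{AW22}
S. Assadi and C. Wang.
Sublinear time and space algorithms for correlation clustering via sparse-dense decompositions.
In \emph{ITCS}, 2022. arXiv:2109.14528.

\bibitem[BBC04]{BBC04}
N. Bansal, A. Blum, and S. Chawla.
Correlation clustering.
\emph{Machine Learning}, 56:89--113, 2004.

\bibitem[BLL+26]{BLLSSSX26}
S. Bandyapadhyay, W. Lochet, D. Lokshtanov, S. Saurabh, C. Sonar, V. Surianarayanan, and J. Xue.
How to fix a broken metric: A linear kernel, tight bounds, and tree metrics.
arXiv:2610.07690, 2026.

\bibitem[Bro97]{Bro97}
A. Z. Broder.
On the resemblance and containment of documents.
In \emph{Compression and Complexity of Sequences}, 1997.

\bibitem[CDK+21]{CDKPT21}
V. Cohen-Addad, D. Das, E. Kipouridis, N. Parotsidis, and M. Thorup.
Fitting distances by tree metrics minimizing the total error within a constant factor.
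In \emph{FOCS}, 2021. arXiv:2110.02807.

\bibitem[CDKP25]{CDKP25}
A. Carmel, D. Das, E. Kipouridis, and E. Pipis.
Fitting tree metrics and ultrametrics in data streams.
In \emph{ICALP}, LIPIcs 334, article 42, 2025. arXiv:2504.17776.

\bibitem[CFLM22]{CFLM22}
V. Cohen-Addad, C. Fan, E. Lee, and A. de Mesmay.
Fitting metrics and ultrametrics with minimum disagreements.
In \emph{FOCS}, 2022. arXiv:2208.13920.

\bibitem[CG24]{CG24}
M. Charikar and R. Gao.
Improved approximations for ultrametric violation distance.
In \emph{SODA}, 2024.

\bibitem[CLM+21]{CLMNPT21}
V. Cohen-Addad, S. Lattanzi, S. Mitrovi\'c, A. Norouzi-Fard, N. Parotsidis, and J. Tarnawski.
Correlation clustering in constant many parallel rounds.
In \emph{ICML}, 2021. arXiv:2106.08448.

\bibitem[Coh97]{Coh97}
E. Cohen.
Size-estimation framework with applications to transitive closure and reachability.
\emph{Journal of Computer and System Sciences}, 55(3):441--453, 1997.

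\bibitem[Coh14]{Coh14}
E. Cohen.
All-distances sketches, revisited: HIP estimators for massive graphs analysis.
In \emph{PODS}, 2014. arXiv:1306.3284.

\bibitem[DMN23]{DMN23}
S. Davies, B. Moseley, and H. Newman.
Fast combinatorial algorithms for min max correlation clustering.
In \emph{ICML}, 2023. arXiv:2301.13079.

\bibitem[FGM26]{FGM26}
F. V. Fomin, P. A. Golovach, and Y. H. More.
Ultrametric violation distance: Polynomial kernel and FPT algorithm.
arXiv:2608.09546, 2026.

\bibitem[HIA24]{HIA24}
H. Heidrich, J. Irmai, and B. Andres.
A 4-approximation algorithm for min max correlation clustering.
In \emph{AISTATS}, 2024. arXiv:2310.09196.

\bibitem[Hoe63]{Hoe63}
W. Hoeffding.
Probability inequalities for sums of bounded random variables.
\emph{Journal of the American Statistical Association}, 58(301):13--30, 1963.

\end{thebibliography}

\end{document}
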